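\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ralg}{\mathbb{R}_{\rm alg}}
\newcommand{\Sext}{S_G^{\rm ext}(M)}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\D}{\mathcal{D}}

\title{Slopes at infinity and Ellis enveloping semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baro and Palac\'in which compares the Ellis enveloping semigroup of the space of types of an o-minimal group with its semigroup of external types. To each externally definable subset of the plane we attach its set of slopes at infinity. This assignment respects Boolean operations and takes definable values on $d$-definable sets. It follows that, for the additive group of the plane in an o-minimal expansion of a real closed field, the two semigroups are naturally isomorphic only when the field is $\R$. Both the $\aleph_0$-saturated case and the case of the real algebraic numbers are instances of this statement.
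\end{abstract}

\maketitle

\section{Introduction}

A subset of the plane over the field $\Ralg$ of real algebraic numbers may be described by an inequality with transcendental coefficients, as happens with
\[
X_\pi=\{(x,y)\in\Ralg^2 \mid y<\pi x\}.
\]
Sets of this kind are called \emph{externally definable}. A more restrictive way of using external parameters is to translate a definable set by a vector from an elementary extension, and then to intersect it with the original model. The resulting sets are called \emph{$d$-definable}. Baro and Palac\'in \cite{BP24} showed that $X_\pi$ is not a Boolean combination of $d$-definable sets. The purpose of this note is to give a simple reason for this, which is valid over every real closed field other than $\R$.

The question has its origin in Newelski's work on topological dynamics in model theory \cite{N09,N12}. A group $G$ definable in a structure $M$ acts on its space of types $S_G(M)$, and this action has an enveloping semigroup $E(S_G(M))$ in the sense of Ellis \cite{E69}. The space $\Sext$ of ultrafilters of externally definable subsets of $G(M)$ is also a semigroup, and there is a canonical epimorphism
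\[
\Lambda:\Sext\to E(S_G(M)).
\]
The two semigroups are said to be \emph{naturally isomorphic} when $\Lambda$ is an isomorphism. The link with the first paragraph is the following criterion \cite[Corollary 3.4]{BP24}, which is closely related to a result of Newelski recorded in \cite[Theorem 2.24]{M23}.

\begin{thm}[Proposition \ref{P:criterion}]\label{T:A}
For a group $G$ definable in any structure $M$, the map $\Lambda$ is an isomorphism precisely when the $d$-definable sets generate the Boolean algebra of externally definable subsets of $G(M)$.
\end{thm}

The main theorem of \cite{BP24} deals with an o-minimal structure $M$. It asserts that $\Lambda$ is an isomorphism for one-dimensional groups, and that it is not one for $(M^2,+)$ if $M$ is either an $\aleph_0$-saturated expansion of a real closed field or an expansion of $\Ralg$. We prove it in the following stronger form.

\begin{thm}[Theorems \ref{T:one} and \ref{T:plane}, Corollary \ref{C:cases}]\label{T:B}
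Suppose that $G$ is a group definable in an o-minimal structure $M$.
\begin{enumerate}[$i)$]
\item When $\dim(G)=1$, the map $\Lambda$ is an isomorphism.
\item When $M$ expands a real closed field and $G=(M^2,+)$, the map $\Lambda$ is an isomorphism if and only if this field is isomorphic to $\R$. In particular, it is not an isomorphism if $M$ is $\aleph_0$-saturated or if $M$ expands $\Ralg$.
\end{enumerate}
\end{thm}

Let us compare the proofs. In \cite{BP24}, a Boolean combination which defines a given half-plane or sector is first reduced to a single translated cell, using quantifier elimination for the expansion of $M$ by externally definable sets \cite{BaPo98,S09}. This cell is then ruled out by two separate arguments: estimates on derivatives together with saturation in one case, and the standard part map in the other.

Here we attach to $X\subset M^2$ the set $\Sl(X)$ of those $m\in M$ for which the ray of slope $m$ eventually lies in $X$. The map $\Sl$ commutes with Boolean operations, so there is no need to analyse Boolean combinations. A monotonicity argument shows that $\Sl(X)$ is definable whenever $X$ is $d$-definable. On the other hand, $\Sl(X_\pi)$ is the cut of $\pi$, which is not definable. Apart from the definition of o-minimality, this argument uses only the monotonicity theorem and cell decomposition in the plane.

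Several ingredients come from earlier work. The use of a line of non-definable slope is due to Baro and Palac\'in. So is the idea of examining the slope of a definable function at infinity, which they do by means of the mean value theorem \cite[proofs of Propositions 4.5 and 4.8]{BP24}; our Lemma \ref{L:graph} is a variant of l'H\^opital's rule in the same spirit. Sections \ref{S:setup} and \ref{S:transl} contain known material, included to make the note self-contained. For $i)$ we shorten the argument of \cite[Theorem 4.1]{BP24}, relying as it does on Razenj's description of one-dimensional groups \cite{R91}, and we add the reduction to the connected case. Statements of \cite{BP24} are numbered as in the arXiv version, and none of them is used in our proofs.

\section{Set-up on Ellis semigroups of types}\label{S:setup}

Let $M$ be a structure and let $\bar M$ be an $|M|^+$-saturated elementary extension. We identify $M$-definable sets with their sets of $\bar M$-points. Fix an $M$-definable group $G$, and write $G(M)$ for the group of its $M$-points.

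Each $g\in G(M)$ acts on $S_G(M)$ by the homeomorphism $\ell_g(q)=\{Y\mid g^{-1}Y\in q\}$. The \emph{Ellis enveloping semigroup} $E(S_G(M))$ is the closure of $\{\ell_g\mid g\in G(M)\}$ in $S_G(M)^{S_G(M)}$, with the product topology and the operation of composition.

A subset of $G(M)$ is \emph{externally definable} if it has the form $Z\cap G(M)$ for an $\bar M$-definable set $Z$. These subsets form a Boolean algebra, whose Stone space is $\Sext$. The semigroup operation on this space, due to Newelski \cite[Section 1]{N12}, is given by
\[
X\in p*p' \ \Leftrightarrow\ \{g\in G(M)\mid g^{-1}X\in p'\}\in p.
\]

For $q\in S_G(M)$ and an $M$-definable set $Y\subset G$, put $d_qY=\{g\in G(M)\mid g^{-1}Y\in q\}$. If $b\in G$ realizes $q$, then
\begin{equation}\label{E:dq}
d_qY=\{g\in G(M)\mid gb\in Y\}=Yb^{-1}\cap G(M).
\end{equation}
Thus $d_q$ is a Boolean homomorphism with externally definable values, and it commutes with left translations by $G(M)$. Consequently, every $p\in\Sext$ determines a map
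\[
\ell_p:S_G(M)\to S_G(M),\qquad \ell_p(q)=\{Y\mid d_qY\in p\}.
\]

\begin{lemma}\label{L:epi}
The map $\Lambda:p\mapsto\ell_p$ is a continuous semigroup homomorphism from $\Sext$ onto $E(S_G(M))$.
\end{lemma}

\begin{proof}
For fixed $q$ and $Y$, the condition $Y\in\ell_p(q)$ is clopen in $p$, so $\Lambda$ is continuous. The principal ultrafilters are dense, and the one at $g$ is sent to $\ell_g$. By compactness, the image of $\Lambda$ is $E(S_G(M))$. Finally,
\begin{align*}
Y\in\ell_{p*p'}(q)\ &\Leftrightarrow\ \{g\mid d_q(g^{-1}Y)\in p'\}\in p\\
&\Leftrightarrow\ \{g\mid g^{-1}Y\in\ell_{p'}(q)\}\in p\ \Leftrightarrow\ Y\in\ell_p(\ell_{p'}(q)).\qedhere
\end{align*}
\end{proof}

Since both spaces are compact and Hausdorff, $\Lambda$ is an isomorphism of Ellis semigroups if and only if it is injective.

\section{External translates of definable sets}\label{S:transl}

We keep the notation of the previous section.

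\begin{definition}[\cite{BP24}]
The \emph{$d$-definable} subsets of $G(M)$ are the sets $Yh\cap G(M)$, where $Y\subset G$ is $M$-definable and $h\in G$. We denote by $\D$ the Boolean algebra which they generate.
\end{definition}

The family of $d$-definable sets contains the definable subsets of $G(M)$. It is closed under complements and under left translations by $G(M)$. In particular, every member of $\D$ is a positive Boolean combination of $d$-definable sets.

\begin{prop}\label{P:criterion}
The map $\Lambda$ is an isomorphism if and only if every externally definable subset of $G(M)$ belongs to $\D$.
\end{prop}

\begin{proof}
By (\ref{E:dq}), the $d$-definable sets are exactly the sets $d_qY$. Hence $\ell_p=\ell_{p'}$ if and only if $p$ and $p'$ contain the same $d$-definable sets. So $\Lambda$ is injective if and only if $\D$ separates the points of $\Sext$. By Stone duality, the only subalgebra of a Boolean algebra which separates its ultrafilters is the algebra itself.
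\end{proof}

\section{The two semigroups in o-minimal structures}

From now on $M$ is o-minimal. The monotonicity theorem, cell decomposition and uniform finiteness can be found in \cite[Chapter 3]{vdD98}.

\subsection{Groups of dimension one} We begin with the positive part of Theorem \ref{T:B}.

\begin{theorem}\label{T:one}
If $\dim(G)=1$, then $\Lambda$ is an isomorphism.
\end{theorem}

The proof rests on the following description, due to Pillay \cite[Corollary 2.15]{P88} and Razenj \cite{R91}.

\begin{fact}\label{F:Razenj}
A definably connected one-dimensional group $G$ definable in $M$ is abelian, and satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item It has an $M$-definable translation-invariant linear order, for which every definable subset of $G$ is a finite union of points and intervals.
\item It has an element $\tau\in G(M)$ of order $2$ and an $M$-definable translation-invariant circular order, for which every definable subset of $G$ is a finite union of points and arcs.
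\end{enumerate}
\end{fact}

By uniform finiteness, the number of points and intervals or arcs is bounded in each definable family. So the description applies to $\bar M$-definable subsets as well.

\begin{proof}[Proof of Theorem \ref{T:one}]
We verify the condition of Proposition \ref{P:criterion}. The connected component $G^0$ is $M$-definable and has finite index \cite{P88}, so its cosets have representatives in $G(M)$. As $\D$ is invariant under left translations by $G(M)$, we may assume that $G=G^0$ and apply Fact \ref{F:Razenj}.

In case (a), every $\bar M$-definable subset of $G$ is a Boolean combination of translates of $\{0\}$ and of $(-\infty,0)$, and we are done.

In case (b), write $(u,v)$ for the open arc from $u$ to $v$, and let $P=(0,\tau)$. Since $G=\{0,\tau\}\cup P\cup(P+\tau)$, it suffices to treat $\bar M$-definable subsets of $P$. Each of them is a Boolean combination of $P$, of translates of $\{0\}$, and of arcs $(0,a)$ with $a\in P$. For such an $a$ we have $a+\tau\in(\tau,0)$, so the points $0,a,\tau,a+\tau$ occur in this cyclic order. Therefore
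\[
(0,a)=(0,\tau)\cap(a+\tau,a)=P\cap\big(P+(a+\tau)\big),
\]
and the trace of this set on $G(M)$ belongs to $\D$.
\end{proof}

\subsection{The additive group of the plane} In this subsection $M$ expands a real closed field and $G=(\bar M^2,+)$, so that $G(M)=(M^2,+)$. Our aim is the following result.

\begin{theorem}\label{T:plane}
The map $\Lambda$ is an isomorphism if and only if the underlying ordered field of $M$ is Dedekind complete, that is, isomorphic to $\R$.
\end{theorem}

We say that a property holds \emph{for large $x$} if there is some $r\in M$ such that it holds for all $x\in M$ with $x>r$. We stress that here $x$ ranges over $M$, and not over $\bar M$.

\begin{definition}
The \emph{set of slopes} of $X\subset M^2$ is
\[
\Sl(X)=\{m\in M\mid (x,mx)\in X\text{ for large }x\}.
\]
\end{definition}

\begin{lemma}\label{L:hom}
On externally definable sets, $\Sl$ preserves finite intersections and complements.
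\end{lemma}

\begin{proof}
The case of intersections is clear. For complements, let $X=Z\cap M^2$ with $Z$ definable over $\bar M$, and let $m\in M$. The set $\{x\in\bar M\mid (x,mx)\in Z\}$ has finitely many boundary points. Choose $r\in M$ above all those which have an upper bound in $M$. Then the truth value of $(x,mx)\in X$ is the same for all $x\in M$ with $x>r$. Hence $m$ belongs to exactly one of $\Sl(X)$ and $\Sl(M^2\setminus X)$.
\end{proof}

The next lemma is the only place where a computation is needed.

\begin{lemma}\label{L:graph}
Let $f:\bar M\to\bar M$ be $M$-definable, let $c,d\in\bar M$, and put $g(x)=f(x+c)+d$. For $X=\{(x,y)\in M^2\mid y<g(x)\}$, the set $\Sl(X)$ is definable in $M$.
\end{lemma}

\begin{proof}
We may assume that there are $m_1\in\Sl(X)$ and $m_2\in M\setminus\Sl(X)$. By Lemma \ref{L:hom},
\begin{equation}\label{E:bounds}
m_1x<g(x)\le m_2x\quad\text{for large }x.
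\end{equation}
If $c$ is smaller than every element of $M$, call \emph{tails} the intervals $(-\infty,a)$ of $\bar M$ with $a\in M$. Otherwise, call \emph{tails} the intervals $(a,+\infty)$ with $a\in M$. In both cases, any given tail contains $x+c$ for large $x$. The set
\[
A=\{s\in M\mid u\mapsto f(u)-su\text{ is non-decreasing on some tail}\}
\]
is downward closed and definable in $M$, so it has a supremum $\lambda\in M\cup\{\pm\infty\}$. It is enough to show that $\Sl(X)$ contains every $m\in M$ with $m<\lambda$, and no $m\in M$ with $m>\lambda$. Note that $g(x)-sx$ differs from $f(x+c)-s(x+c)$ by a constant.

Suppose that $m<\lambda$, and pick $s\in M$ with $m<s<\lambda$. As $s\in A$, there is some $x_0\in M$ satisfying (\ref{E:bounds}) such that $g(x)-sx$ is non-decreasing for $x\in M$ with $x\ge x_0$. For these $x$,
\[
g(x)-mx\ \ge\ g(x_0)-sx_0+(s-m)x\ >\ (m_1-s)x_0+(s-m)x.
\]
The last expression has its coefficients in $M$ and is positive for large $x$. So $m\in\Sl(X)$.

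Suppose that $m>\lambda$, and pick $s\in M$ with $\lambda<s<m$. As $s\notin A$, the monotonicity theorem shows that $f(u)-su$ is decreasing on some tail. In the same way we find $x_0\in M$ such that, for all $x\in M$ with $x\ge x_0$,
\[
g(x)-mx\ \le\ g(x_0)-sx_0+(s-m)x\ \le\ (m_2-s)x_0+(s-m)x.
\]
This is negative for large $x$, so $m\notin\Sl(X)$.
\end{proof}

\begin{prop}\label{P:slopes}
If $X\subset M^2$ is a Boolean combination of $d$-definable sets, then $\Sl(X)$ is definable in $M$.
\end{prop}

\begin{proof}
By cell decomposition, every $M$-definable subset of $\bar M^2$ is a Boolean combination of sets of the forms
\[
J\times\bar M,\qquad \{(x,y)\mid y<f(x)\},\qquad \{(x,y)\mid y>f(x)\},
\]
where $J\subset\bar M$ and $f:\bar M\to\bar M$ are $M$-definable (extend partial functions by $0$). By Lemma \ref{L:hom}, we may therefore assume that $X=\big(Y+(-c,d)\big)\cap M^2$ with $Y$ of one of these forms and $c,d\in\bar M$. In the first case membership in $X$ does not depend on $y$, so $\Sl(X)$ is $\emptyset$ or $M$. The second case is Lemma \ref{L:graph}. The third reduces to the second by the reflection $(x,y)\mapsto(x,-y)$, which replaces $f$, $d$ and $\Sl(X)$ by $-f$, $-d$ and $-\Sl(X)$.
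\end{proof}

\begin{proof}[Proof of Theorem \ref{T:plane}]
If $M$ is not Dedekind complete, then it has a non-empty downward closed subset $L$ which is bounded above and has no supremum. By o-minimality, $L$ is not definable in $M$. Choose $e\in\bar M$ with $L=\{m\in M\mid m<e\}$. The externally definable set
\[
X_e=\{(x,y)\in M^2\mid y<ex\}
\]
satisfies $\Sl(X_e)=L$. Hence $X_e\notin\D$ by Proposition \ref{P:slopes}, and $\Lambda$ is not an isomorphism by Proposition \ref{P:criterion}.

Conversely, the Marker--Steinhorn theorem \cite{MS94} states that all types over a Dedekind complete o-minimal structure are definable. Over such a structure every externally definable set is thus definable, and Proposition \ref{P:criterion} shows that $\Lambda$ is an isomorphism.
\end{proof}

The two negative results of \cite{BP24} follow from the first paragraph of this proof alone.

\begin{cor}\label{C:cases}
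If $M$ is $\aleph_0$-saturated, or if $M$ expands the field $\Ralg$, then $\Lambda:\Sext\to E(S_G(M))$ is not an isomorphism.
\end{cor}

\begin{proof}
In the first case $\mathbb N$ is bounded above in $M$ and has no supremum. In the second case the same is true of $\{m\in\Ralg\mid m<\pi\}$.
\end{proof}

\begin{remark}
Proposition \ref{P:slopes} also recovers the particular examples of \cite{BP24}. Besides $X_\pi$, it applies to the sector $\{(x,y)\in M^2\mid x>0,\ 0<y<ex\}$ of \cite[Proposition 4.5]{BP24}, where $M$ is $\aleph_0$-saturated and $e$ lies in the cut just above the infinitesimals of $M$. Indeed, its slopes are the positive infinitesimals, which do not form a definable set. Looking at infinity matters here, since the part of this sector with $x<e$ does belong to $\D$ \cite[Example 4.7]{BP24}. As $\Sl$ ignores bounded sets, our argument does not address two complements to the main theorem of \cite{BP24}, namely the piecewise description of semialgebraic functions in its Proposition 4.8 and the definably compact example in its Remark 4.11.
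\end{remark}

\end{document}
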